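# Tight thresholds for approximate pure equilibria in weighted congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted congestion games need not have pure Nash equilibria. How large must α be for an α-approximate pure equilibrium always to exist? For polynomial costs of degree $d$, the answer was known to lie between $\Omega(\sqrt d/\log d)$ and $d$. We show that it equals $d^{(d-1)/(d+1)}=d-2\ln d+o(1)$, up to an additive error exponentially small in $d$. We also close the corresponding gaps for two other standard classes. For $n$ players and arbitrary nondecreasing costs, the threshold is exactly the positive root of $(x+1)^{n-1}=x^n$. For fair cost sharing with weights in $[1,W]$, we prove an upper bound of $(1+o(1))\ln W/\ln\ln W$, matching the order of the known lower bound.

## 1. Introduction

A *weighted congestion game* has a finite set $N$ of players with weights $w_i>0$, and a finite set of resources with cost functions $c_e:\mathbb R_{>0}\to\mathbb R_{\ge0}$. Each player $i$ chooses a set $s_i$ of resources from a given family. Let $N_e(s)$ be the set of users of $e$ in the profile $s$, and write $w(S)=\sum_{i\in S}w_i$. Player $i$ pays
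$$C_i(s)=\sum_{e\in s_i}c_e\big(w(N_e(s))\big).$$

For $\alpha\ge1$, a move of player $i$ from $s$ to $s'$ is *α-improving* if $C_i(s)>\alpha C_i(s')$. A profile with no such move is an *α-approximate pure Nash equilibrium* (α-PNE). The *threshold* of a class of games is the infimum of those α for which every game in the class has an α-PNE.

### 1.1 Polynomial costs

Let $\alpha_{\rm poly}(d)$ be the threshold for polynomial costs of degree at most $d$ with nonnegative coefficients.

**Previous results.** The upper bound $d!$ of Caragiannis, Fanelli, Gravin and Skopalik [2] was improved to $d+1$ by Hansknecht, Klimm and Skopalik [6]. Caragiannis and Fanelli [1] improved it to a quantity $\rho_d\le d$, given by a one-variable maximization; see also [5]. The lower bound $1.153$ of [6] was improved to $\Omega(\sqrt d/\log d)$ by Christodoulou, Gairing, Giannakopoulos, Poças and Waldmann [4]. To our knowledge, these are the best bounds to date.

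**Theorem 1.** *Let $d\ge2$ and $M_d=d^{(d-1)/(d+1)}$. Then*
$$M_d-2^{-d}M_d^2(d-M_d)^2\ \le\ \alpha_{\rm poly}(d)\ \le\ \rho_d\ \le\ M_d+2^{-d}M_d .\tag{1}$$
*In particular, $|\alpha_{\rm poly}(d)-M_d|\le 4d^2(\ln d)^2\,2^{-d}$, and*
$$\alpha_{\rm poly}(d)=d-2\ln d+o(1).$$
*Moreover,*
$$\alpha_{\rm poly}(d)\ \ge\ \frac{1}{(1+1/d)\,d^{1/(d+1)}-1}.\tag{2}$$
*The lower bounds hold for games in which each player has two strategies and each cost function is a multiple of $x^d$.*

The main contribution is the lower bound. The inequality $\alpha_{\rm poly}(d)\le\rho_d$ is from [1], and on that side we only estimate $\rho_d$. Bound (2) is useful for small degrees.

| $d$ | Previous lower bound [4, 6] | New lower bound | Upper bound $\rho_d$ (rounded up) |
|---|---|---|---|
| 2 | 1.054 | 1.123 | 1.334 |
| 3 | 1.107 | 1.324 | 1.785 |
| 4 | 1.153 | 1.539 | 2.326 |
| 10 | 1.348 | 6.084 | 6.586 |
| 20 | 1.563 | 15.030 | 15.036 |
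| 100 | 2.502 | 91.284 | 91.285 |

Fix $d\ge 2$ and a rational α. By [4, Section 5], if one degree-$d$ game with rational data has no α-PNE, then deciding whether a degree-$d$ game has an α-PNE is NP-complete. Our games have rational data. The decision problem is therefore NP-complete for every rational $\alpha\ge1$ below the left side of (1), and trivial above the right side. Hardness was previously known only up to order $\sqrt d/\log d$.

### 1.2 Arbitrary nondecreasing costs

Let $\Phi_{n-1}\sim n/\ln n$ be the positive root of $(x+1)^{n-1}=x^n$.

**Previous results.** Every $n$-player game with nondecreasing costs has an $n$-PNE [4, Theorem 4]. For every $n\ge 2$, some such game has no α-PNE for any $\alpha<\Phi_{n-1}$ [4, Theorem 5].

**Theorem 2.** *Every weighted congestion game with $n\ge2$ players and nondecreasing costs has a $\Phi_{n-1}$-PNE. Hence the threshold of this class is exactly $\Phi_{n-1}$.*

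### 1.3 Fair cost sharing

Here resource $e$ has a fixed price $\gamma_e\ge0$, of which user $i$ pays $\gamma_ew_i/w(N_e(s))$. Weights lie in $[1,W]$.

**Previous results.** Chen and Roughgarden [3] proved that $O(\log W)$-PNE exist. They also constructed a family of networks without $o(\log W/\log\log W)$-PNE. The refined upper bound of [5] is still of order $\log W$.

**Theorem 3.** *For every $a\ge1$, every such game has an $(a+W^{1/a})$-PNE. In particular, it has a $(1+o(1))\frac{\ln W}{\ln\ln W}$-PNE, so the lower bound of [3] has the optimal order.*

All three upper bounds hold in a stronger form: every sequence of α-improving moves is finite.

### 1.4 Method

Paccagnan, Chandan, Ferguson and Marden [8] minimize the price of anarchy of unweighted congestion games using local tolls. They split costs into basis functions and design one local function for each basis function by a linear program. Dual solutions describe the worst-case games.

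We apply this idea to the design of potentials in weighted games. Theorems 2 and 3 come from explicit solutions of the resulting program. Theorem 1 comes from turning a dual solution into a game with no approximate equilibrium.

## 2. The local program

Fix the players, their weights, and multipliers $\lambda_i>0$. For $\varphi:2^N\to\mathbb R$ and $i\in S$, write $\partial_i\varphi(S)=\varphi(S)-\varphi(S\setminus\{i\})$. For a basis function $f\ge0$, consider the following constraints, which are linear in $(\varphi,\alpha)$:
$$\lambda_i f(w(S))\ \le\ \partial_i\varphi(S)\ \le\ \alpha\lambda_i f(w(S))\qquad(i\in S\subseteq N).\tag{P}$$

**Lemma 4.** *Suppose every cost function is a nonnegative combination of basis functions for which (P) is feasible, with the same λ and α. Then every sequence of α-improving moves is finite, so an α-PNE exists.*

*Proof.* Taking the same combinations of the solutions gives, for each resource $e$, a solution $\varphi_e$ of (P) with $f=c_e$. Put $\Psi(s)=\sum_e\varphi_e(N_e(s))$. Let player $i$ move from $s$ to $s'$. Comparing both profiles with the one in which $i$ is absent gives
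$$\Psi(s')-\Psi(s)=\sum_{e\in s_i'}\partial_i\varphi_e(N_e(s'))-\sum_{e\in s_i}\partial_i\varphi_e(N_e(s))\le\lambda_i\big(\alpha C_i(s')-C_i(s)\big).$$
So Ψ strictly decreases at each α-improving move. There are finitely many profiles. ∎

With $\lambda_i=w_i$, this is the standard criterion of [1, 5]. Player-specific multipliers go back to the weighted potentials of Monderer and Shapley [7]. Choosing multipliers other than the weights is what gives Theorems 2 and 3.

**The dual.** This paragraph is motivation only. Let players enter and leave one resource until its set of users is back where it started. Summing (P) along this walk shows that α is at least the total λ-weighted cost at exits, divided by the total at entries.

Take $f(x)=x^d$ and $\lambda_i=w_i$. A player of weight 1 enters an empty resource, and infinitesimal players then raise the load to $z$. The heavy player leaves, followed by the others. The resulting ratio is at least
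$$\frac{z^d}{1+\int_1^z x^d\,dx},$$
which equals $M_d$ at $z^{d+1}=d^2$. This walk only rules out certain potentials. To rule out equilibria, we must build a game in which *every* profile is unstable.

## 3. Polynomial costs: the lower bound

Fix integers $d\ge2$ and $m\ge1$, and a real $\varepsilon\in(0,1)$. Define
$$z=1+m\varepsilon,\qquad Q=z^d,\qquad a_i=(1+i\varepsilon)^d\quad(1\le i\le m),$$
$$\kappa=2^{-d}d\,z^{d-1}\varepsilon^2m(m-1).$$

**Proposition 5.** *Suppose that $\alpha\ge1$ satisfies*
$$\alpha\Big(1+\varepsilon\sum_{i=1}^m a_i+\alpha\kappa\Big)<Q.\tag{3}$$
*Then some game with rational data has no α-PNE. In this game each player has two strategies, and each cost function is a multiple of $x^d$.*

The players form a tree, with weights decreasing towards the leaves. Each internal player avoids its children, and the leaves avoid the root. A parity argument shows that they cannot all succeed.

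The example of [4] has one heavy player and one layer of light players. We add two features:

* **Depth.** It makes the root's cost of influencing the leaves tend to zero.
* **Locks.** They force siblings to move in a fixed order, so that together they pay the integral in the dual walk. Locking resources were used for a different purpose by Skopalik and Vöcking [9].

### 3.1 Parameters

Since (3) is strict, we may assume that ε is rational and choose a rational $\beta>\alpha$ that also satisfies (3). In particular, $Q>\beta$. Put
$$\Delta=d\varepsilon z^{d-1},\qquad \ell=2^{-d}\beta\Delta,\qquad r=\lceil1/\varepsilon\rceil,$$
$$\theta=\frac{\beta\varepsilon\big(\sum_i a_i+m(m-1)\ell\big)}{Q-\beta}.$$
We have $\varepsilon m(m-1)\ell=\beta\kappa$, so (3) for β says exactly that $\theta<1$. The mean value theorem gives
$$a_{i+\nu}\le a_i+\nu\Delta\qquad(1\le i\le i+\nu\le m).\tag{4}$$
Choose an **even** integer $k\ge2$ so large that
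$$\varepsilon^{-k}\ge z\qquad\text{and}\qquad \beta\big(1+6z\,2^dQ\,\theta^k\big)\le Q.\tag{5}$$

### 3.2 Players

The players are the nodes of a rooted tree with all leaves at depth $k$. Each internal node has $rm$ children, divided into $r$ *groups*. The members of a group have *positions* $1,\dots,m$. A node at depth $h$ has weight $\varepsilon^h$. Each player has two strategies, called 0 and 1.

We assign positive numbers $p_v^0,p_v^1$ to each node $v$, and write $P_v=p_v^0+p_v^1$. At the root, both numbers are 1. If $u$ is a child of $v$ in position $i$, put
$$q_u^1=\frac{p_v^1a_i+(i-1)\ell P_v}{r},\qquad q_u^0=\frac{p_v^0a_{m+1-i}+(m-i)\ell P_v}{r},\tag{6}$$
and define
$$p_u^b=\frac{\beta\,(Qq_u^{1-b}+\beta q_u^b)}{Q^2-\beta^2}\qquad(b\in\{0,1\}).$$
These numbers are positive, and direct substitution gives
$$Qp_u^b=\beta\big(p_u^{1-b}+q_u^{1-b}\big)\qquad(b\in\{0,1\}).\tag{7}$$

Adding the two equations in (7) gives $(Q-\beta)P_u=\beta(q_u^0+q_u^1)$. Summing over the $rm$ children of $v$ and using (6), we get
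$$\varepsilon\sum_{u\text{ child of }v}P_u=\theta P_v.$$
Therefore
$$\varepsilon^k\sum_{u\text{ leaf}}P_u=2\theta^k.\tag{8}$$

The *type* of a leaf is the sequence of positions on its path from the root. Each type has $r^k$ leaves, all with the same pair $(p^0,p^1)$. Split each type into as few *blocks* as possible, each with at most $\lfloor\varepsilon^{-k}/z\rfloor$ leaves.

Every block has total weight at most $1/z$. By (5), $\lfloor\varepsilon^{-k}/z\rfloor\ge\varepsilon^{-k}/(2z)$. Since $r\varepsilon\ge1$, the number of blocks of each type is at most $2z(r\varepsilon)^k+1\le3z(r\varepsilon)^k$.

Write $p_B^b$ and $P_B$ for the values shared by the leaves of block $B$. Then (8) gives
$$\sum_BP_B\ \le\ 3z\,\varepsilon^k\sum_{u\text{ leaf}}P_u\ =\ 6z\theta^k.\tag{9}$$

### 3.3 Resources

There are three kinds of resources.

1. **Group resources.** For each internal node $v$, each group of its children, and each $b\in\{0,1\}$, there is a resource with cost
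$$\frac{p_v^b}{r}\Big(\frac{x}{w_v}\Big)^d.$$
It belongs to strategy $b$ of $v$ and to strategy $b$ of every member of the group.

2. **Locks.** For each such group and each pair of positions $i<j$, there is a resource with cost
$$\frac{\ell P_v}{r}\Big(\frac{x}{\varepsilon w_v}\Big)^d.$$
It belongs to strategy 0 of member $i$ and to strategy 1 of member $j$. With one user it costs $\ell P_v/r$. With two users it costs $2^d\ell P_v/r=\beta\Delta P_v/r$.

3. **Feedback resources.** For each block $B$ and each $b\in\{0,1\}$, there is a resource with cost $Qp_B^b\,x^d$. It belongs to strategy $b$ of the root and to strategy $b$ of every leaf in $B$.

The *main cost* of an internal node is its cost on the group resources that it shares with its children. The main cost of a leaf is its cost on its feedback resource.

Besides its main cost, a non-root player pays only for its locks and for one group resource of its parent. Besides its main cost, the root pays only for feedback resources.

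### 3.4 No profile is an α-PNE

Fix a profile. Say that an internal node is *pushed off $b$* if all its children play $b$. Say that a leaf is *pushed off $b$* if the root plays $b$.

**Claim A.** *Suppose $u$ is pushed off $b$ and plays $b$. Then its main cost is at least $Qp_u^b$. If $u$ switches, its main cost becomes at most $p_u^{1-b}$.*

*Proof.* Suppose $u$ is internal. Each of the $r$ resources in its main cost has load $w_u(1+m\varepsilon)=zw_u$, so its main cost is $Qp_u^b$. After switching, it is alone on each of the other $r$ resources, and its main cost is $p_u^{1-b}$.

Suppose $u$ is a leaf. It shares its feedback resource with the root, so the load is at least 1. After switching, it uses a feedback resource that the root does not use. The load there is at most $1/z$, so the cost is at most $Qp_u^{1-b}z^{-d}=p_u^{1-b}$. ∎

**Claim B.** *In an α-PNE, if all members of a group are pushed off $b$, then they all play $1-b$.*

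*Proof.* Let $v$ be the parent of the group, and suppose that some member plays $b$.

*Case $b=0$.* Among the members playing 0, let $u$ have the smallest position $i$. Let ν be the number of members in positions greater than $i$ that play 1. Each of these shares a lock with $u$. By Claim A, the current cost of $u$ is at least
$$Qp_u^0+\nu\beta\Delta P_v/r.$$

Suppose $u$ switches to 1. Its new cost has three parts.

* Its main cost is at most $p_u^1$.
* Exactly $i+\nu$ members of the group now play 1. Whatever $v$ plays, $u$ pays at most $p_v^1a_{i+\nu}/r$ on the group resource. By (4), this is at most $(p_v^1a_i+\nu\Delta P_v)/r$.
* It uses $i-1$ locks. It is alone on each, since all members in positions less than $i$ play 1. These locks cost $(i-1)\ell P_v/r$ in total.

By (6), the new cost is at most
$$X=p_u^1+q_u^1+\nu\Delta P_v/r>0.$$
By (7), the current cost is at least $\beta X>\alpha X$. So the switch is α-improving, a contradiction.

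*Case $b=1$.* Among the members playing 1, let $u$ have the largest position $i$. Let ν be the number of members in positions less than $i$ that play 0. Each shares a lock with $u$, so the current cost of $u$ is at least
$$Qp_u^1+\nu\beta\Delta P_v/r.$$

After $u$ switches, exactly $m+1-i+\nu$ members play 0, and $u$ is alone on each of its $m-i$ locks. By Claim A, (4) and (6), its new cost is at most
$$X=p_u^0+q_u^0+\nu\Delta P_v/r>0.$$
By (7), the current cost is at least $\beta X$, again a contradiction. ∎

*Proof of Proposition 5.* Suppose there is an α-PNE, and let $b$ be the strategy of the root in it. All leaves are pushed off $b$, so by Claim B they all play $1-b$. All nodes at depth $k-1$ are then pushed off $1-b$, so they all play $b$. Repeated use of Claim B shows that the strategies alternate from depth $k$ up to depth 1.

Since $k$ is even, all nodes at depth 1 play $b$. Thus the root is pushed off $b$ and plays $b$. By Claim A, its cost is at least $Q$.

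If the root switches, its main cost is at most 1. Every feedback resource has load at most $1+1/z\le2$. By (9) and (5), the root's new cost is at most
$$1+2^dQ\sum_BP_B\ \le\ 1+6z\,2^dQ\,\theta^k\ \le\ Q/\beta .$$
Since $\beta>\alpha$, this move is α-improving, a contradiction. ∎

### 3.5 Choosing $m$ and ε

**The lower bound in (1).** Write $M=M_d$. Fix $z=d^{2/(d+1)}=d/M$, put $\varepsilon=(z-1)/m$, and let $m\to\infty$. We have
$$z^{d+1}=d^2,\qquad Q=dM,\qquad z^{d-1}=M^2,\qquad M(z-1)=d-M.$$
Consequently,
$$1+\varepsilon\sum_{i=1}^m a_i\ \longrightarrow\ 1+\frac{z^{d+1}-1}{d+1}=d,\qquad\kappa\ \longrightarrow\ 2^{-d}d\,(d-M)^2.$$
Thus (3) holds for large $m$ whenever
$$\alpha+2^{-d}\alpha^2(d-M)^2<M.$$
This is the case if $1\le\alpha<M-2^{-d}M^2(d-M)^2$, because then $\alpha<M$. The lower bound in (1) follows.

**The bound (2).** Take $m=1$, so that $\kappa=0$. Condition (3) becomes
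$$\alpha<\frac1{\varepsilon+(1+\varepsilon)^{-d}}.$$
Choosing $\varepsilon=d^{1/(d+1)}-1\in(0,1)$ gives (2).

## 4. Polynomial costs: the upper bound

We use the potential of Caragiannis and Fanelli [1], and include its short analysis for completeness. For the basis function $x^j$, $0\le j\le d$, let
$$\varphi_j(S)=\frac{w(S)^{j+1}+j\sum_{i\in S}w_i^{j+1}}{j+1}.$$
With $x=w(S)$, we have $\partial_i\varphi_j(S)=w_ix^jH_j(w_i/x)$, where
$$H_j(t)=\frac{\sum_{l=0}^j(1-t)^l+jt^j}{j+1}\qquad(0\le t\le1).$$

Here $H_0=H_1=1$. For $j\ge1$,
$$(j+1)(j+2)\big(H_j(t)-H_{j+1}(t)\big)=\sum_{l=0}^j\big[(1-t)^l-(1-t)^{j+1}\big]+t^j\big[j(j+2)-(j+1)^2t\big].$$
Every term of the sum is nonnegative, and the term $l=0$ is at least $t$. The last summand is at least $-t^j\ge-t$. Hence $H_d\le H_j\le1$ for all $j\le d$.

Put $\rho_d=1/\min_{[0,1]}H_d$, which is the quantity from [1]. Then $\rho_d\varphi_j$ satisfies (P) with $\lambda_i=w_i$ and $\alpha=\rho_d$. Lemma 4 gives $\alpha_{\rm poly}(d)\le\rho_d$.

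It remains to estimate $\rho_d$. Since $H_d\ge1/(d+1)$, we have $\rho_d\le d+1$. The function $H_d$ is convex, and
$$(d+1)H_d'(1/2)=(d^2+d+2)\,2^{1-d}-4\le0,$$
because $2^d\ge1+d+\binom d2$. So $H_d$ attains its minimum on $[1/2,1]$. On that interval,
$$H_d(t)=\frac{1+dt^{d+1}}{(d+1)t}-\frac{(1-t)^{d+1}}{(d+1)t}\ \ge\ \frac1{M_d}-\frac{2^{-d}}{d+1}.$$
Here we used that the first fraction is minimized at $t^{d+1}=d^{-2}$, where it equals $1/M_d$.

Evaluating at the minimizer of $H_d$ and multiplying by $\rho_dM_d$ gives
$$\rho_d\le M_d+2^{-d}M_d\,\frac{\rho_d}{d+1}\le M_d+2^{-d}M_d.$$
This proves (1).

Finally, $M_d=d\exp\big(-\frac{2\ln d}{d+1}\big)$. Hence $0\le d-M_d\le2\ln d$ and $M_d=d-2\ln d+O((\ln d)^2/d)$. The remaining statements of Theorem 1 follow. ∎

## 5. Arbitrary nondecreasing costs

*Proof of Theorem 2.* Number the players so that $w_1\le\dots\le w_n$. Put
$$\alpha=\Phi_{n-1},\qquad\lambda_i=(1+1/\alpha)^{i-1}.$$
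The equation defining α says that $\lambda_n=\alpha$. Together with the geometric sum formula, this gives
$$1\le\lambda_i\le\alpha,\qquad\alpha+\sum_{l<i}\lambda_l=\alpha\lambda_i.\tag{10}$$

Only finitely many positive loads can occur. On these loads, every nonnegative nondecreasing function is a nonnegative combination of step functions $f(x)=\mathbf 1[x\ge\tau]$ with $\tau>0$. By Lemma 4, it suffices to solve (P) for each such $f$.

Call $R\subseteq S$ *removable from $S$* if $w(S\setminus R)\ge\tau$, and write $\lambda(R)=\sum_{l\in R}\lambda_l$. Define
$$\varphi(S)=\begin{cases}0&\text{if }w(S)<\tau,\\[2pt] \alpha+\max\{\lambda(R):R\text{ removable from }S\}&\text{if }w(S)\ge\tau.\end{cases}$$

Let $i\in S$. If $w(S)<\tau$, all three terms in (P) are zero. So assume $w(S)\ge\tau$. We must show that $\lambda_i\le\partial_i\varphi(S)\le\alpha\lambda_i$.

*Lower bound.* If $w(S\setminus\{i\})<\tau$, then $\partial_i\varphi(S)\ge\alpha\ge\lambda_i$. Otherwise, let $R$ attain the maximum for $S\setminus\{i\}$. Then $R\cup\{i\}$ is removable from $S$, so $\partial_i\varphi(S)\ge\lambda_i$.

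*Upper bound.* Let $R$ attain the maximum for $S$. If $R\subseteq\{1,\dots,i-1\}$, then (10) gives
$$\partial_i\varphi(S)\le\varphi(S)\le\alpha+\sum_{l<i}\lambda_l=\alpha\lambda_i.$$

Otherwise, choose $h\in R$ with $h\ge i$, taking $h=i$ if $i\in R$. Then $R\setminus\{h\}$ is a subset of $S\setminus\{i\}$. Removing it from $S\setminus\{i\}$ leaves weight
$$w(S\setminus R)+w_h-w_i\ge\tau.$$
So it is removable from $S\setminus\{i\}$, and $\varphi(S\setminus\{i\})\ge\varphi(S)-\lambda_h$. By (10), $\partial_i\varphi(S)\le\lambda_h\le\alpha\le\alpha\lambda_i$.

Thus (P) is feasible and a $\Phi_{n-1}$-PNE exists. The matching lower bound is [4, Theorem 5], as stated in Section 1.2. ∎

## 6. Fair cost sharing

*Proof of Theorem 3.* Dividing the cost of player $i$ by $w_i$ does not change which moves are α-improving. So we may take $c_e(x)=\gamma_e/x$, with the single basis function $f(x)=1/x$. Define
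$$g(t)=\min\{t,W\}^{1/a},\qquad\lambda_i=w_i\,g(w_i),\qquad\varphi(S)=\int_0^{w(S)}\frac{g(t)}t\,dt.$$
The function $g$ is nondecreasing. Since $a\ge1$, the function $g(t)/t$ is nonincreasing.

Fix $i\in S$. Write $w=w_i$, $x=w(S)$ and
$$D=\partial_i\varphi(S)=\int_{x-w}^x\frac{g(t)}t\,dt.$$
The two monotonicity properties give
$$D\ge\frac{w\,g(x)}x\ge\frac{\lambda_i}x,$$
which is the lower bound in (P).

Since $g(t)/t$ is nonincreasing and $w\le W$, we also have $D\le\int_0^w g(t)\,dt/t=a\,g(w)$. Using this and $g(w)\ge1$, we obtain
$$xD=\int_{x-w}^xg(t)\,dt+\int_{x-w}^x(x-t)\frac{g(t)}t\,dt\ \le\ wW^{1/a}+wD\ \le\ (W^{1/a}+a)\,\lambda_i.$$
So (P) holds with $\alpha=a+W^{1/a}$, and Lemma 4 applies.

For large $W$, choose
$$a=\frac{\ln W}{\ln\ln W-2\ln\ln\ln W}.$$
Then $W^{1/a}=\ln W/(\ln\ln W)^2$, and hence $\alpha=(1+o(1))\ln W/\ln\ln W$. ∎

## 7. What remains open

Theorem 1 does not give the exact value of $\alpha_{\rm poly}(d)$ for a fixed $d$, and a visible gap remains for small degrees. Our lower bound uses general strategy sets; we do not prove it for games whose strategies are all the paths between two nodes of a network. For fair cost sharing, the order of growth is now determined, but the leading constant is not.

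## References

[1] I. Caragiannis and A. Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. *Journal of Computer and System Sciences*, 2021. Preliminary version in ICALP 2019. arXiv:1902.07173.

[2] I. Caragiannis, A. Fanelli, N. Gravin and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. *ACM Transactions on Economics and Computation*, 2015. arXiv:1107.2248.

[3] H.-L. Chen and T. Roughgarden. Network design with weighted players. *Theory of Computing Systems*, 2009. Preliminary version in SPAA 2006.

[4] G. Christodoulou, M. Gairing, Y. Giannakopoulos, D. Poças and C. Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. *Mathematics of Operations Research*, 2023. Preliminary version in ICALP 2020. Theorem and section numbers refer to arXiv:2002.07466.

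[5] Y. Giannakopoulos and D. Poças. A unifying approximate potential for weighted congestion games. SAGT 2020. arXiv:2005.10101.

[6] C. Hansknecht, M. Klimm and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games. APPROX 2014, 242–257.

[7] D. Monderer and L. S. Shapley. Potential games. *Games and Economic Behavior* 14 (1996), 124–143.

[8] D. Paccagnan, R. Chandan, B. L. Ferguson and J. R. Marden. Optimal taxes in atomic congestion games. *ACM Transactions on Economics and Computation*, 2021. arXiv:1911.09806.

[9] A. Skopalik and B. Vöcking. Inapproximability of pure Nash equilibria. STOC 2008.
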